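\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\num}[1]{\tag*{\bf #1}}
\newenvironment{state}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\noindent{\bf #1:}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{The optimal H\"older exponent for $Q$-valued $C^1$ harmonic\\ functions in three dimensions when $Q$ is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

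\begin{document}
\maketitle

\centerline{Contents}
\medskip
{\small
\begin{center}
\begin{tabular}{rl}
\S0 & Introduction\\
\S1 & Preliminaries\\
\S2 & Homogeneous solutions and a conformal immersion into $\R^6$\\
\S3 & The limit as the degree tends to zero\\
\S4 & The third component---Part I\\
\S5 & The third component---Part II, and the gap theorem\\
\S6 & Energy decay and $C^{1,1/Q}$ regularity
\end{tabular}
\end{center}}

\section*{Introduction}

A $Q$-valued $C^1$ function $w$ on a domain in $\R^n$ is called harmonic if it is a sum of $Q$ harmonic functions near each point where it is a sum of $Q$ single-valued $C^1$ functions. Such functions are the linear model for branched minimal graphs. Stanbury \cite{Sta26} recently proved that $Dw$ is locally Dirichlet minimizing, so that, by the theory of Almgren \cite{Alm00,DS11}, $w$ is $C^{1,\alpha}$ for some $\alpha=\alpha(n,Q)>0$. The best exponent is $1/Q$ when $n=2$. It is $1/2$ when $Q=2$, a result which for $C^{1,\alpha}$ functions is due to Simon and Wickramasekera \cite{SW16}. Its value when $n\ge3$ and $Q\ge3$ is recorded as an open problem in \cite[Remark~1.5(d)]{Sta26}, and as far as we know it has not been found for any such pair $(n,Q)$.

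We find it for $n=3$ and all but finitely many $Q$. Theorem~6.3 states that \emph{there is an absolute constant $Q_0$ such that, for $Q\ge Q_0$ and any $k\ge 1$, every $Q$-valued $C^1$ harmonic function $w:B_1\subset\R^3\to\cA_Q(\R^k)$ is locally $C^{1,1/Q}$}, with an interior estimate. The function $\re\,(x_1+ix_2)^{1+1/Q}$ shows that the exponent cannot be raised. Behind this is a sharp gap theorem, Theorem~5.3: for $Q\ge Q_0$ a homogeneous $Q$-valued $C^1$ harmonic function on $\R^3$ cannot have degree in $(1,1+1/Q)$, and in the real-valued case the example just given is, up to rotation and scaling, the only one of degree $1+1/Q$. The existence of some gap above $1$, in every dimension, was obtained by a compactness argument by Luchese \cite{Luc26}. Our constant $Q_0$ also comes from compactness. We do not settle the values $3\le Q<Q_0$, nor any dimension $n\ge4$.

For $Q=2$ all branch points have full multiplicity, and upper semicontinuity of the frequency reduces the problem to the plane. For $Q\ge3$ the origin may be the only point of full multiplicity of a homogeneous solution, and that reduction is lost. We look instead at the image of the unit sphere under the gradient $\psi$ of a solution of degree $1+\alpha$, where $\alpha Q\le1$ and $\alpha$ is small. For $\alpha=0$ this would be the classical parametrization of a minimal surface by its Gauss map (see \cite{MR91}). In \S2 we correct $\psi$ to an exactly conformal immersion into $\R^6$ with bounded first variation. In \S3 we show that as $\alpha\to0$ these surfaces converge to a flat disc of multiplicity~2. That step uses the vector field of Li and Yau \cite{LY82} centred at an outermost point, as in Brendle's proof \cite{Bre12} of the sharp area bound for free boundary minimal surfaces (see also \cite{FS11}). Pushing the energy forward to the target is also the device used in \cite{Luc26}.

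Convergence to the disc only gives $\alpha Q\ge1-o(1)$. The main work, in \S\S4 and 5, is to prove that the component of $\psi$ normal to the disc is not merely small but identically zero. After normalization this component is an eigenfunction on a branched cover of the sphere. It could survive the limit either by concentrating over the centre of the disc or by oscillating over its boundary circle. We exclude the first possibility with a Jensen type formula whose errors are small enough to exploit the exact inequality $\alpha Q\le 1$, and the second with a parity argument. Both steps use singular integrals in the manner of Allard's strong constancy lemma \cite{All86}. In \S6 we pass from the gap theorem to the H\"older estimate, including the endpoint exponent.

\section*{1\quad Preliminaries}

$B_r$ is the open ball of radius $r$ about $0$ in $\R^3$, and $z=x_1+ix_2$. For $q$-valued functions we follow \cite{DS11}. Subscripts on $\psi$ denote components. In integrals over subsets of $\R^3$, expressions such as $|\psi|^2$, $(e\cdot\psi)^2$ and $|D\psi|^2$ are summed over the $q$ values.

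For $\Omega\subset\R^3$ open, let $\cD_q(\Omega)$ be the set of locally Dirichlet minimizing functions $\psi:\Omega\to\cA_q(\R^3)$ such that almost everywhere each of the $q$ matrices $A=D\psi$ is symmetric and trace-free.

\begin{state}{1.1 Theorem \rm(\cite[Theorems 1.1 and 1.3]{Sta26}).}
If $w:B_1\to\cA_Q(\R^k)$ is a $Q$-valued $C^1$ harmonic function, then $Dw$ is locally Dirichlet minimizing and the branch set of $w$ is countably $1$-rectifiable.
\end{state}

Each of the $k$ components $w_\kappa$ of $w$ is again a $Q$-valued $C^1$ harmonic function. Indeed a single-valued $C^1$ branch of $w_\kappa$ is harmonic off a closed set of dimension at most $1$, and hence harmonic. So 1.1 gives $Dw_\kappa\in\cD_Q(B_1)$.

\medskip\noindent{\bf 1.2 Standard facts.} Let $\psi\in\cD_q(\Omega)$. Except where indicated, the following are in \cite[Chapter 3]{DS11}.

{\bf(1)} $\psi$ is locally H\"older continuous, with an estimate in terms of its energy. Off a closed singular set it is locally a sum of $q$ harmonic functions, any two of which are identical or nowhere equal. The singular set is countably $1$-rectifiable \cite{DMSV18}, and so has zero capacity.

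{\bf(2)} $\psi$ is stationary for outer and inner variations. The former imply that, for each $e\in\R^3$, the sum of the values of $(e\cdot\psi)^2$ is subharmonic, and that $\int_{B_r}|D(e\cdot\psi)|^2\le Cr^{-2}\int_{B_{2r}}(e\cdot\psi)^2$. Note that $D(e\cdot\psi)=Ae=D_e\psi$ by the symmetry of $A$.

{\bf(3)} If $\Omega$ is a ball about $0$ and $\psi$ is not identically zero, put
\[
D(r)=r^{-1}\int_{B_r}|D\psi|^2,\qquad H(r)=r^{-2}\int_{\partial B_r}|\psi|^2,\qquad N(r)=D(r)/H(r).
\]
Then $H>0$, $rH'=2D$, and $D$ and the frequency $N$ are nondecreasing. If $N$ is constant then $\psi$ is homogeneous of degree $N$.

{\bf(4)} A sequence in $\cD_q(B_1)$ which is bounded in $W^{1,2}$ has a subsequence converging in $L^2(B_1)$, locally uniformly and locally in energy, to a local minimizer. The limit lies in $\cD_q(B_1)$. To see this, note that near a regular point each branch of the limit is a uniform limit of averages of clusters of sheets, and these averages are harmonic with symmetric trace-free derivative.

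{\bf(5)} The average of $\psi$ belongs to $\cD_1$, subtracting it leaves a member of $\cD_q$, and the energy splits accordingly. If the values of $\psi$ stay in two disjoint closed sets on a ball, then each of the two parts belongs to some $\cD_{q'}$ on that ball.

\medskip
We write $h=\psi_1-i\psi_2$. Then $h_z=\frac12(A_{11}-A_{22})-iA_{12}$ and $h_{\bar z}=-\frac12A_{33}$. Extending the dot product complex bilinearly, we have $Dh\cdot Dh=4h_zh_{\bar z}+(D_3h)^2$, so
\[
|h_{\bar z}|\le|Ae_3|,\qquad |A|^2=2|h_z|^2+O(|Ae_3|^2),\qquad |Dh\cdot Dh|\le C|A||Ae_3|. \num{1.3}
\]
By a \emph{model solution} we mean a $Q$-valued function for which, after a rotation, $\psi_3=0$ and $h$ takes the $Q$ values of $cz^{1/Q}$, with $c\neq0$.

For an integral varifold $V$, let $[V]$ be the associated mod 2 flat chain. We need the following combination of Allard's compactness theorem \cite{All72} with a theorem of White \cite{Whi09}.

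\begin{state}{1.4 Theorem.}
Let $V_j$ be integral $2$-varifolds in $\R^d$ with locally uniformly bounded mass and first variation, and with $\partial[V_j]=0$. Then a subsequence converges to an integral varifold $V$ with $\partial[V]=0$.
\end{state}

\section*{2\quad Homogeneous solutions and a conformal immersion into $\R^6$}

In \S\S2--5, $\psi\in\cD_Q(\R^3)$ is not identically zero and is homogeneous of degree $\alpha>0$. We assume that $\alpha Q\le1$ and that $\alpha$ is below a small absolute constant. Constants $C$ are absolute; in particular they do not depend on $Q$.

By 1.2(1) the singular set of $\psi$ meets $S^2$ in a countable compact set $Z$. The graph of $\psi$ over $S^2\setminus Z$ is a covering space. Let $\Sigma$ be a component of it on which $\psi$ is not identically zero, and let $q\le Q$ be its degree. From now on $x$, $\psi$ and $A=D\psi$ are regarded as single-valued functions on $\Sigma$. We give $\Sigma$ the metric lifted from $S^2$, with area measure $\sigma$, gradient $\nabla$ and Laplacian $\Delta$, and we put
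\[
\beta=1+\alpha,\qquad \Lambda=\beta(\beta+1),\qquad \mu=\alpha\beta\,\sigma,\qquad f=\beta^{-1}x\cdot\psi .
\]
Since $Ax=\alpha\psi$ and $A$ is symmetric, $\psi$ is the Euclidean gradient of the degree $\beta$ extension of $f$. Thus
\[
\begin{gathered}
\psi=\beta fx+\nabla f,\qquad \Delta f=-\Lambda f,\qquad \Delta\psi=-\alpha\beta\psi,\\
|A|^2=|\nabla\psi|^2+\alpha^2|\psi|^2,\qquad \alpha\,\sigma(\Sigma)=4\pi\alpha q\le4\pi .
\end{gathered}\num{2.1}
\]
At a zero of $A$ both $f$ and $\nabla f$ vanish, so such zeros are isolated. After adding their projections to $Z$ we may assume that $A\ne0$ on $\Sigma$.

Call a function on $\Sigma$ \emph{admissible} if it is bounded, locally Lipschitz and has finite Dirichlet integral. As $Z$ has zero capacity, there are compactly supported cut-off functions on $\Sigma$ which tend to $1$ pointwise and whose Dirichlet integrals tend to $0$. Using them we see that $\psi$ is admissible, and that for admissible $\eta,\tilde\eta$
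\[
\int_\Sigma\nabla\eta\cdot\nabla\psi\,d\sigma=\int_\Sigma\eta\,\psi\,d\mu,\qquad \int_\Sigma d\eta\wedge d\tilde\eta=0. \num{2.2}
\]
We normalize so that $\int|\psi|^2d\mu=4\pi$. Then
\[
\int|\nabla\psi|^2d\sigma=4\pi,\qquad \alpha^2\int|\psi|^2d\sigma\le4\pi\alpha,\qquad\int|A|^2d\sigma\le8\pi. \num{2.3}
\]
Finally we rotate coordinates so that $\psi_1,\psi_2,\psi_3$ are orthogonal in $L^2(\mu)$ and $\psi_3$ has the least norm. We write
\[
\eps^2=\int\psi_3^2\,d\mu=\int|\nabla\psi_3|^2d\sigma,\qquad\text{so that}\quad\int|Ae_3|^2d\sigma\le2\eps^2 .
\]
Our goal is to prove that $\eps=0$ when $\alpha$ is small.

\begin{state}{2.4 Lemma.}
There is an admissible conformal immersion $F:\Sigma\to\R^3\times\R^3$ such that $C^{-1}|A|\le|\nabla F|\le C|A|$ and
\[
|F-(\psi,0)|+|\Delta F|\le C\alpha|\psi|,\qquad|\nabla(F-(\psi,0))|\le C\alpha(|A|+|\psi|).
\]
\end{state}

\pf{Proof} Let $c=\frac32\alpha+O(\alpha^2)$ be the small root of $1+c=\frac12\Lambda(1+c^2)$, and define
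\[
F=\bigl((1+c)fx+\nabla f,\ c\,x\times\nabla f\bigr).
\]
Write the Hessian of $f$ on $\Sigma$ as $T-\frac12\Lambda fI$ with $T$ trace-free. Put $t=1+c-\frac12\Lambda=\frac12c^2\Lambda$. For a unit tangent vector $v$,
\[
\nabla_vF=\Bigl(Tv+tfv+c(v\cdot\nabla f)x,\ \ c\,x\times(Tv-\tfrac12\Lambda fv)+c\,v\times\nabla f\Bigr).
\]
In $|\nabla_vF|^2$ the terms in $f\,Tv\cdot v$ cancel, because $2t=c^2\Lambda$. Also $|Tv|^2=\frac12|T|^2$, and $v\times\nabla f$ is parallel to $x$ with $(v\cdot\nabla f)^2+|v\times\nabla f|^2=|\nabla f|^2$. Hence
\[
|\nabla_vF|^2=\tfrac12(1+c^2)|T|^2+c^2|\nabla f|^2+(t^2+\tfrac14c^2\Lambda^2)f^2,
\]
which is independent of $v$. It is comparable to $|A|^2=|T|^2+2\alpha^2|\nabla f|^2+\frac32\alpha^2\beta^2f^2$. The remaining bounds follow from $F-(\psi,0)=((c-\alpha)fx,\,c\,x\times\nabla f)$, together with 2.1 and the identities $\Delta(fx)=-(\Lambda+2)fx+2\nabla f$ and $\Delta(x\times\nabla f)=-\Lambda\,x\times\nabla f$.\done

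The Sobolev inequality of Michael and Simon \cite{MS73} for the immersion $F$, combined with the cut-off functions above, now gives for admissible $\eta$
\[
\Bigl(\int\eta^2|A|^2d\sigma\Bigr)^{1/2}\le C\int|\nabla\eta||A|\,d\sigma+C\int|\eta||\psi|\,d\mu. \num{2.5}
\]

\begin{state}{2.6 Lemma.}
Let $\ph=a\cdot\psi$, where $a\in\R^3$ is such that $\int\ph^2d\mu=1$. Then for each $p\ge 0$
\[
\int|\ph|^p|A|^2d\sigma+\int|\ph|^p|\psi|\,d\mu\le C_p,
\]
with $C_p$ depending only on $p$. In particular $\int|\psi|^p|A|^2d\sigma+\int|\psi|^pd\mu\le C_p$.
\end{state}

\pf{Proof} For $t\ge1$ let $S_t=\{|\ph|>t\}$, $g(t)=\int_{S_t}|A|^2d\sigma$ and $\eta=\min\{(|\ph|-t)_+,1\}$. We may assume $g(t)>0$, since otherwise $S_t$ is empty. By 2.2, tested with $\eta\operatorname{sign}\ph$, we have $\int|\nabla\eta|^2d\sigma=\int\eta|\ph|\,d\mu\le1/t$. Hence
\[
\int|\nabla\eta||A|\,d\sigma\le(g(t)/t)^{1/2}. \tag{1}
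\]
For $\rho>0$ the map $Y(y)=y/\max\{|y|,\rho\}$ is $\rho^{-1}$-Lipschitz, and it satisfies $|Y|\le1$ and $|y|\le\rho+y\cdot Y(y)$. Testing 2.2 with $\eta Y(\psi)$ and using $\mu(S_t)\le t^{-2}$, we get
\[
\int\eta|\psi|\,d\mu\le\rho t^{-2}+(g(t)/t)^{1/2}+g(t)/\rho\le3(g(t)/t)^{1/2}, \tag{2}
\]
on choosing $\rho=t\,g(t)^{1/2}$. By (1), (2) and 2.5, $g(t+1)\le Cg(t)/t$. Since $g\le8\pi$ it follows that $g(t)\le Ce^{-2t}$. Then (2) gives $\int_{S_t}|\psi|\,d\mu\le Ce^{-t}$, and the first assertion follows. For the second, apply the first to each nonzero component of $\psi$.\done

\section*{3\quad The limit as the degree tends to zero}

We now take a sequence of solutions as in \S2, with degrees $\alpha_j\to0$ and with $Q=Q_j$ allowed to vary. We usually omit the index $j$, and we pass to subsequences freely.

Let $V_j$ be the integral varifold in $\R^6$ defined by the immersion $F$ of 2.4. By 2.3 and 2.4 its mass and first variation are bounded. The current $F_\#[\Sigma]$ has no boundary by 2.2, so $\partial[V_j]=0$. Thus by 1.4 we may assume that $V_j\to V$, where $V$ is integral and $\partial[V]=0$. We may also assume that the measures $\psi_\#\mu$ converge to a measure $m$ on $\R^3$. By 2.6 no mass or moment is lost at infinity.

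By 2.3 and 2.4, $\int|\nabla(F-(\psi,0))|^2d\sigma\le C\alpha$ and $|F-(\psi,0)|\le C\alpha|\psi|$. So $V$ is a varifold in $\R^3$ of mass $2\pi$. For $W\in C_c^2(\R^3,\R^3)$ its first variation is the limit of $\int\nabla\psi:\nabla(W(\psi))\,d\sigma$. From 2.1 and 2.2 we obtain
\[
\delta V(W)=\int W(y)\cdot y\,dm(y),\qquad m(\R^3)\le4\pi,\qquad\int|y|^2dm=4\pi. \num{3.1}
\]

\begin{state}{3.2 Lemma.}
$V$ is a flat unit disc centred at $0$, with multiplicity $2$, and $m$ is twice arc length on its boundary circle.
\end{state}

\pf{Proof} Let $y_0\in\spt V\setminus\{0\}$, and write $d=y-y_0$ and $a(\rho)=\|V\|(B_\rho(y_0))$. If $|d|\le|y_0|/2$ then $y\cdot y_0\ge|y||y_0|/3$. Taking $W$ in 3.1 to be $y_0/|y_0|$ times a function of $|d|$, we find
\[
\|\delta V\|(B_\rho(y_0))=\int_{B_\rho(y_0)}|y|\,dm\le3a'(\rho)\qquad\text{for a.e. }\rho<|y_0|/2. \tag{1}
\]
The isoperimetric inequality for integral varifolds \cite[7.1]{All72} then gives $a^{1/2}\le Ca'$. Thus $a(\rho)\ge\rho^2/C$ for $\rho<|y_0|/2$. In particular $\spt V$ is bounded. Let $R=\max_{\spt V}|y|>0$, and note that $\spt m\subset\spt V\cup\{0\}$.

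Now suppose that $|y_0|=R$. Take $W=d/s^2$ with $s=\max\{|d|,\rho\}$, and use $2y\cdot d=|d|^2+|y|^2-R^2$. For a.e.\ $\rho$ this gives
\[
\frac{2a(\rho)}{\rho^2}+2\int_{|d|>\rho}\frac{|d^\perp|^2}{|d|^4}\,d\|V\|+\frac12\int\frac{R^2-|y|^2}{s^2}\,dm=\frac12\int\frac{|d|^2}{s^2}\,dm,
\]
where $d^\perp$ is the part of $d$ normal to the tangent plane of $V$ at $y$. By monotone convergence the density $\Theta=\lim_{\rho\downarrow0}a(\rho)/(\pi\rho^2)$ exists, and
\[
2\pi\Theta+2\int\frac{|d^\perp|^2}{|d|^4}\,d\|V\|+\frac12\int_{d\neq0}\frac{R^2-|y|^2}{|d|^2}\,dm=\frac12\,m(\R^3\setminus\{y_0\})\le2\pi. \tag{2}
\]
We have seen that $\Theta>0$. We claim that $\Theta\ge1$.

By (1), $\|\delta V\|(B_\rho(y_0))\le Ca(2\rho)/\rho\le C\rho$ for small $\rho$. So by 1.4 the rescalings of $V$ about $y_0$ converge along a subsequence to an integral varifold $K$ with $\partial[K]=0$. It lies in the half-space $\{d\cdot y_0\le0\}$, and $\|K\|(B_\rho)=\Theta\pi\rho^2$ for all $\rho$. Its first variation is $y_0$ times a measure, namely the limit of the rescalings of $\rho^{-1}m$.

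This measure is carried by the plane $P=\{d\cdot y_0=0\}$. Indeed, for fixed $\tau,L>0$ and small $\rho$, we have $R^2-|y|^2\ge\tau\rho$ on the set $\{d\cdot y_0\le-\tau\rho,\ |d|\le L\rho\}$. Since the last integral on the left of (2) is finite, the $m$-measure of this set is $o(\rho)$.

It follows that the sum $\widetilde K$ of $K$ and its reflection in $P$ is stationary. Its density ratios at $0$ all equal $2\Theta$, so it is a cone. By \cite{AA76} its link is a finite network of geodesic arcs with integer multiplicities, and hence so is the link of $K$. A nonzero stationary network cannot lie in an open hemisphere, so the link of $K$ contains a point $p\in P$. The number of its arcs leaving $p$, counted with multiplicity, is positive, and it is even because $\partial[K]=0$. So $\widetilde K$ has density at least $2$ at $p$, and therefore also at its vertex. This proves that $\Theta\ge1$.

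Thus equality holds in (2), with $\Theta=1$. Hence $m(\R^3)=4\pi$, $m$ is carried by the sphere $|y|=R$, and $R=1$ by 3.1. Moreover, for every $y_0\in\spt m$, the measure $m$ has no atom at $y_0$ and $d^\perp=0$ almost everywhere on $V$. Choose three distinct points of $\spt m$. They are not collinear, and almost every affine tangent plane of $V$ contains all three. So $V$ lies in a plane. This plane contains $0$, since $\int y\,dm=0$ by 3.1. As $V$ is stationary in $B_1$, it is a unit disc of constant multiplicity, and the multiplicity is $2$ because the mass is $2\pi$. Now 3.1 determines $m$.\done

Our choice of coordinates forces the plane of the disc to be $\{y_3=0\}$. Let $\mathbb D\subset\C$ be the unit disc, and regard $m$ as twice arc length on $\partial\mathbb D$. We have shown that
\[
\eps\to0,\qquad h_\#\mu\to m,\qquad h_\#\bigl(\tfrac12|\nabla h|^2\sigma\bigr)\to2\cdot\mathbf 1_{\mathbb D}\,dy, \num{3.3}
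\]
in the sense of measures and with convergence of total masses.

\section*{4\quad The third component---Part I}

We keep the sequence of \S3. Suppose, for a contradiction, that $\eps>0$ for every $j$, and put
\[
\ph=\psi_3/\eps,\qquad\text{so that}\quad\int\ph^2d\mu=\int|\nabla\ph|^2d\sigma=1.
\]
In this section we show that $\ph^2\mu$ does not concentrate.

Let $J$ be the Jacobian of $h:\Sigma\to\C$. In terms of the singular values $s_1\ge s_2$ of $\nabla h$ we have $|\nabla h\cdot\nabla h|=s_1^2-s_2^2$ and $|J|=s_1s_2$. Hence
\[
0\le\tfrac12|\nabla h|^2-|J|\le\tfrac12|\nabla h\cdot\nabla h|,\qquad\nabla h\cdot\nabla h=Dh\cdot Dh-\alpha^2h^2,\qquad\int|Dh\cdot Dh|\,d\sigma\le C\eps, \num{4.1}
\]
the last by 1.3. In particular $\int|\nabla h\cdot\nabla h|\,d\sigma\to0$ and $\int|J|\,d\sigma\to2\pi$. Since $J$ is real-analytic, for large $j$ it is nonzero almost everywhere. So $h$ pushes integrable densities on $\Sigma$ forward to $L^1$ functions on $\C$.

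Let $\mathfrak n(y)$ be the number of points of $h^{-1}(y)$. By the area formula $\mathfrak n=h_\#(|J|\sigma)$. By 2.2, $h_\#(J\sigma)=0$. Therefore
\[
\text{for a.e. $y$, the points of $h^{-1}(y)$ with $J>0$ and with $J<0$ are equal in number,} \num{4.2}
\]
and so $\mathfrak n(y)$ is even.

For real admissible $\chi$ define
\[
\theta_\chi=h_\#\bigl(\tfrac12\chi|\nabla h|^2\sigma\bigr),\qquad E_\chi=h_\#\bigl(\chi\,\nabla h\cdot\nabla h\,\sigma\bigr),\qquad\nu_\chi=h_\#\bigl(\chi h\mu-\nabla\chi\cdot\nabla h\,\sigma\bigr).
\]
These are compactly supported $L^1$ functions. For smooth $g:\C\to\C$, testing the equation for $h$ with $\chi g(h)$ gives
\[
\int_\C\bigl(2g_{\bar y}\theta_\chi+g_yE_\chi\bigr)=\int_\C g\,\nu_\chi,\qquad\text{that is,}\qquad-2\bar\partial\theta_\chi=\nu_\chi+\partial E_\chi. \num{4.3}
\]
Consequently, almost everywhere,
\[
\theta_\chi=\cC\nu_\chi-\tfrac12\cB E_\chi,\qquad \cC\nu(y)=\frac1{2\pi}\int\frac{d\nu(\xi)}{\xi-y},\qquad\cB E(y)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{E(\xi)\,d\xi}{(\xi-y)^2}. \num{4.4}
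\]
This follows by mollifying 4.3 and using the classical weak type bounds \cite{Ste70}
\[
|\{|\cB E|>t\}|\le C\|E\|_{L^1}/t,\qquad|\{|\cC\nu|>t\}|\le C\|\nu\|^2/t^2, \num{4.5}
\]
where $\|\nu\|$ is the total variation. Finally let
\[
\delta(r)=\mu(\{|h|<r\}).
\]
By 3.3, $\delta(\frac12)\to0$ and $\mu(\Sigma)\to4\pi$.

\begin{state}{4.6 Lemma.}
For large $j$ and all $r\in(0,\frac18]$, the set $U_r=\{y\in\C:|y|<2r,\ \mathfrak n(y)=0\}$ satisfies
\[
|U_r|\le C\eps+Cr^2\bigl(\alpha+\delta(4r)\bigr)\delta(4r).
\]
\end{state}

\pf{Proof} We use 4.4 with $\chi=1$, at points with $|y|<2r$. Write $\nu_1=\nu'+\nu''$, where $\nu'$ is the restriction to $\{|\xi|\ge4r\}$. For such $\xi$ we have $\re\frac{\xi}{\xi-y}\ge\frac23$. So for large $j$
\[
\re\cC\nu'(y)\ge\frac1{3\pi}\bigl(\mu(\Sigma)-\delta(\tfrac12)\bigr)\ge1,\qquad\text{while}\quad\|\nu''\|\le4r\delta(4r).
\]
Next write $E_1=E'+E''$, where $E'$ is the restriction of $-\alpha^2h_\#(h^2\sigma)$ to $\{|\xi|\ge4r\}$. By 2.1 and 4.1,
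\[
|\cB E'(y)|\le C\alpha^2\sigma(\Sigma)\le C\alpha\le\tfrac14,\qquad\|E''\|_{L^1}+\int_{|y|<2r}(\theta_1-\mathfrak n)\,dy\le C\eps+C\alpha r^2\delta(4r).
\]
So at almost every point of $U_r$, one of the three quantities $|\cC\nu''|$, $|\cB E''|$ and $\theta_1-\mathfrak n$ exceeds $\frac14$. The lemma follows from 4.5 and Chebyshev's inequality.\done

The next lemma is where we use the inequality $\alpha q\le1$ exactly, rather than in the limit.

\begin{state}{4.7 Lemma.}
There are numbers $\kappa_j\to0$ such that $\delta(r)\le\kappa_jr$ whenever $\eps^{1/4}\le r\le\frac12$.
\end{state}

\pf{Proof} Fix $r\le\frac18$. Let $\tau$ be a smooth nondecreasing function with $\tau=0$ on $[0,r]$, $\tau=1$ on $[2r,\infty)$ and $\tau'\le2/r$. Use 4.3 with $\chi=1$ and $g(y)=\tau(|y|)/y$, for which
\[
g_{\bar y}=\frac{\tau'}{2|y|},\qquad g_y=\frac{\frac12|y|\tau'-\tau}{y^2}.
\]
By 4.1, with $\tau$ and $\tau'$ evaluated at $|h|$,
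\[
\alpha\beta\int\tau\,d\sigma=\int\frac{\tau'}{|h|}\,\frac{|\nabla h|^2}2\,d\sigma-\alpha^2\int\bigl(\tfrac12|h|\tau'-\tau\bigr)d\sigma+O(\eps r^{-2}).
\]
Now $\alpha\beta-\alpha^2=\alpha$ and $\frac12|\nabla h|^2\ge|J|$, so
\[
\alpha\int\tau\,d\sigma\ge\int_\C\frac{\tau'(|y|)}{|y|}\,\mathfrak n(y)\,dy-C\alpha\delta(2r)-C\eps r^{-2}. \tag{1}
\]
The left side of (1) is at most $4\pi\alpha q-\delta(r)/\beta\le4\pi-\frac12\delta(r)$. On the right, $\int_\C\tau'(|y|)|y|^{-1}dy=2\pi$, and by 4.2 we have $\mathfrak n\ge2$ almost everywhere on $\{|y|<2r\}\setminus U_r$. So the integral on the right is at least $4\pi-Cr^{-2}|U_r|$. The terms $4\pi$ cancel, and 4.6 gives
\[
\delta(r)\le C\bigl(\alpha+\delta(\tfrac12)\bigr)\delta(4r)+C\eps r^{-2}\le\tfrac14\delta(4r)+C\eps r^{-2}
\]
for large $j$. Iterating, we get $\delta(r)\le C\delta(\frac12)\,r+C\eps r^{-2}$ for all $r\le\frac12$. For $r\ge\eps^{1/4}$ the last term is at most $C\eps^{1/4}r$.\done

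\begin{state}{4.8 Corollary.}
Let $\omega(L)=\limsup_{j\to\infty}\int_{\{|\ph|>L\}}\ph^2d\mu$. Then $\omega(L)\to0$ as $L\to\infty$.
\end{state}

\pf{Proof} By 2.6, and since $|\ph|\le|\psi|/\eps$,
\[
\int_{\{|h|\ge r\}}\ph^{12}d\mu\le C/r,\qquad\int_\Sigma\ph^{12}d\mu\le\eps^{-1}\int_\Sigma|\ph|^{11}|\psi|\,d\mu\le C/\eps. \tag{1}
\]
By H\"older's inequality and 4.7, for $\eps^{1/4}\le r\le\frac12$,
\[
\int_{\{r/2\le|h|<r\}}\ph^2d\mu\le C\kappa_j^{5/6}r^{2/3},\qquad\int_{\{|h|<\eps^{1/4}\}}\ph^2d\mu\le C\kappa_j^{5/6}\eps^{5/24}\eps^{-1/6}.
\]
Summing over dyadic $r$, we find $\int_{\{|h|<1/2\}}\ph^2d\mu\to0$. The first inequality of (1), with $r=\frac12$, then gives $\omega(L)\le CL^{-10}$.\done

\section*{5\quad The third component---Part II, and the gap theorem}

We continue with the assumptions of \S4. We show that in the limit $\ph$ is orthogonal to every function of $h$, and yet is itself a function of $h$.

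\begin{state}{5.1 Lemma.}
$\int\ph\,g(h)\,d\mu\to0$ for every $g\in C_c(\C)$.
\end{state}

\pf{Proof} By 3.3 and the Cauchy--Schwarz inequality, any limit of the signed measures $h_\#(\ph\mu)$ is a real measure on $\partial\mathbb D$. It is therefore enough to show that its Fourier coefficients of order $k\ge0$ vanish.

For $k=1$ this holds because $\int\ph h\,d\mu=0$ by our choice of coordinates. For $k\ne1$, take $g\in C_c^\infty(\C)$ with $g(y)=y^k$ for $|y|\le2$. Test the equation for $\ph$ with $g(h)$, and the equations for $h$ and $\bar h$ with $\ph g_y(h)$ and $\ph g_{\bar y}(h)$. Subtracting, we get
\[
\int\ph\,\bigl(hg_y+\bar hg_{\bar y}-g\bigr)d\mu=\int\ph\,\bigl(g_{yy}\nabla h\cdot\nabla h+2g_{y\bar y}|\nabla h|^2+g_{\bar y\bar y}\nabla\bar h\cdot\nabla\bar h\bigr)d\sigma .
\]
The bracket on the right is bounded by a multiple of $|A|^2$, and it tends to $0$ in $L^1$ by 3.3 and 4.1. As $\int\ph^2|A|^2d\sigma\le C$ by 2.6, the right side tends to $0$. The left side tends to $k-1$ times the Fourier coefficient in question.\done

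\begin{state}{5.2 Lemma.}
Let $\chi:\R\to\R$ be smooth and bounded, with bounded derivative. Then along a subsequence there is $b\in L^\infty(m)$ such that
\[
h_\#\bigl(\chi(\ph)\mu\bigr)\to b\,m\qquad\text{and}\qquad h_\#\bigl(\chi(\ph)^2\mu\bigr)\to b^2\,m .
\]
\end{state}

\pf{Proof} We write $\theta_\chi$ for $\theta_{\chi(\ph)}$, and similarly for $E$ and $\nu$. Constants may depend on $\chi$. Let $m_\chi$ be the limit of $h_\#(\chi(\ph)\mu)$, which is a measure on $\partial\mathbb D$, and define
\[
\mathfrak n_\chi(y)=\sum_{p\in h^{-1}(y)}\chi(\ph(p)),\qquad u_\chi(y)=\sum_{p\in h^{-1}(y)}\operatorname{sign}J(p)\,\chi(\ph(p)).
\]

The measures $\nu_\chi$ are bounded, so $\cC\nu_\chi$ is precompact in $L^1_{\rm loc}$. Also $E_\chi\to0$ in $L^1$. By 4.4 and 4.5, $\theta_\chi$ converges locally in measure along a subsequence. For $\chi=1$ the limit is $\cC(y\,m)=2\cdot\mathbf 1_{\mathbb D}$. Since $\theta_1\ge0$ and $\int\theta_1\to2\pi$, in this case the convergence holds in $L^1(\C)$. For general $\chi$ we have $|\theta_\chi|\le C\theta_1$ and $|\theta_\chi-\mathfrak n_\chi|\le C(\theta_1-\mathfrak n)$. Hence
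\[
\mathfrak n\to2\cdot\mathbf 1_{\mathbb D},\qquad\theta_\chi\to\Theta_\chi,\qquad\mathfrak n_\chi\to\Theta_\chi\qquad\text{in }L^1(\C), \tag{1}
\]
where $\Theta_\chi$ is a bounded real function vanishing outside $\mathbb D$.

For $g\in C_c(\C)$ the Cauchy--Schwarz inequality gives
\[
\int|g(h)||\nabla\ph||\nabla h|\,d\sigma\le\Bigl(2\int_\C|g|^2\theta_1\Bigr)^{1/2}\longrightarrow2\|g\|_{L^2(\mathbb D)}. \tag{2}
\]
Passing to the limit in 4.3, we see that $-2\bar\partial\Theta_\chi$ is the sum of $y\,m_\chi$ and an $L^2$ function. Since $\Theta_\chi$ is real, it belongs to $W^{1,2}(\mathbb D)$. Comparing the parts carried by $\partial\mathbb D$, we obtain
\[
m_\chi=(\tr\Theta_\chi)\,\cH^1|_{\partial\mathbb D}=\tfrac12(\tr\Theta_\chi)\,m, \tag{3}
\]
where $\tr$ denotes the trace from inside $\mathbb D$. The same conclusions hold with $\chi^2$ in place of $\chi$.

Next, $u_\chi=h_\#(\chi(\ph)J\sigma)$. By 2.2, $\int d(\chi(\ph)g(h))\wedge dh=0$ for real $g\in C^\infty_c(\C)$. Therefore
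\[
\Bigl|\int_\C u_\chi\,Dg\Bigr|\le C\int|g(h)||\nabla\ph||\nabla h|\,d\sigma .
\]
So $u_\chi$ is bounded in $BV(\C)$, and $|u_\chi|\le C\mathfrak n$. Along a subsequence it converges in $L^1$ to a bounded function $u$ which vanishes outside $\mathbb D$. By (2), $u\in W^{1,2}(\C)$, and so $\tr u=0$.

At almost every $y$ with $\mathfrak n(y)=2$, the two preimages have opposite signs by 4.2. Hence $2\mathfrak n_{\chi^2}-\mathfrak n_\chi^2=u_\chi^2$ there. By (1) the limit identity $2\Theta_{\chi^2}-\Theta_\chi^2=u^2$ holds almost everywhere in $\mathbb D$. These are bounded $W^{1,2}$ functions, so taking traces gives $2\tr\Theta_{\chi^2}=(\tr\Theta_\chi)^2$. By (3) the lemma holds with $b=\frac12\tr\Theta_\chi$.\done

\begin{state}{5.3 Theorem.}
There is an absolute constant $\alpha_0>0$ with the following property. Let $Q\ge1$, and let $\psi\in\cD_Q(\R^3)$ be not identically zero and homogeneous of degree $\alpha\in(0,\alpha_0]$. Then $\alpha\ge1/Q$, and equality holds only if $\psi$ is a model solution.
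\end{state}

\pf{Proof} We may assume $\alpha Q\le1$, so that \S2 applies. We claim that $\eps=0$ if $\alpha_0$ is small enough. If not, there is a sequence as in \S\S3 and 4.

By 4.8 choose $L$ with $\omega(L)<\frac12$. Take $\chi$ as in 5.2 with $\chi(t)=t$ for $|t|\le L$ and $|\chi(t)-t|\le|t|$ for all $t$. For $g\in C_c(\C)$, Lemma~5.1 gives
\[
\Bigl|\int gb\,dm\Bigr|=\lim\Bigl|\int g(h)\bigl(\chi(\ph)-\ph\bigr)d\mu\Bigr|\le\omega(L)^{1/2}\|g\|_{L^2(m)} .
\]
Hence $\int b^2dm\le\omega(L)$. But by 5.2, $\int b^2dm=\lim\int\chi(\ph)^2d\mu\ge1-\omega(L)$. This contradiction proves the claim.

So $\psi_3=0$ on $\Sigma$, and hence $Ae_3=0$. By 1.3, each local branch of $h$ on the cone over $\Sigma$ is a holomorphic function of $z$ alone. Being homogeneous, it is a branch of $cz^\alpha$ with $c\ne0$. Continue it around a circle of latitude which misses $Z$. At most $q$ distinct values can arise, so $\alpha$ is rational with denominator at most $q$. As $\alpha Q\le1$ and $q\le Q$, this forces $q=Q$ and $\alpha=1/Q$, and $\psi$ is a model solution.\done

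\section*{6\quad Energy decay and $C^{1,1/Q}$ regularity}

From now on $Q\ge Q_0=\max\{3,1/\alpha_0\}$ and $\alpha=1/Q$, and constants may depend on $Q$. Theorem~5.3 controls the decay at points of full multiplicity. To reach the endpoint exponent uniformly we must also deal with long ranges of scales on which the frequency is slightly below $\alpha$. The next two lemmas do this. For $\psi\in\cD_Q$ let
\[
X(r)=\min_{|e|=1}\ \int_{B_r}(e\cdot\psi)^2\Big/\int_{B_r}|\psi|^2 .
\]

\begin{state}{6.1 Lemma.}
Let $\psi^{(j)}\in\cD_Q(B_1)$ have average zero and converge, in $L^2(B_1)$ and locally uniformly, to a model solution $\psi$. Then $X_j(\frac12)\le2^{-\alpha}X_j(1)$ for large $j$.
\end{state}

\pf{Proof} Let $e^{(j)}$ attain the minimum in $X_j(1)$, and put $s_j^2=\int_{B_1}(e^{(j)}\cdot\psi^{(j)})^2$. Then $s_j\to0$, and we may assume $s_j>0$. By 1.2(2) the functions $\ph_j=e^{(j)}\cdot\psi^{(j)}/s_j$ are locally uniformly bounded in $B_1$.

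Away from the $x_3$-axis the $Q$ values of $\psi$ are distinct. So on compact sets missing the axis, $\psi^{(j)}$ locally consists of $Q$ harmonic functions close to the branches of $\psi$. Thus a subsequence of $\ph_j$ converges to a harmonic function $\ph$ on the $Q$-fold cyclic cover of $B_1$ minus the axis. This function is locally bounded in $B_1$, its values sum to zero, and $\int_{B_1}\ph^2\le1$.

By separation of variables, $\ph$ is an orthogonal sum of homogeneous harmonic functions of degrees $|l|/Q+k$. Here $k\ge0$ and $l$ are integers, and $l$ is not a multiple of $Q$. The terms of degree $\alpha$ form $a\cdot\psi$ for some $a\in\R^3$, and all the others have degree at least $2\alpha$. Hence
\[
s_j^{-2}\int_{B_{1/2}}\bigl((e^{(j)}-s_ja)\cdot\psi^{(j)}\bigr)^2\longrightarrow\int_{B_{1/2}}(\ph-a\cdot\psi)^2\le2^{-3-4\alpha}.
\]
Since $\int_{B_{1/2}}|\psi|^2=2^{-3-2\alpha}\int_{B_1}|\psi|^2$ and $|e^{(j)}-s_ja|\to1$, we conclude that $\limsup X_j(\frac12)/X_j(1)\le2^{-2\alpha}$.\done

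Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put
\[
\mathcal E(r)=r^{-1-2\alpha}\int\zeta(|x|/r)|D\psi|^2 .
\]
The following is a version with error of the planar decay estimate in \cite[Proposition 3.10]{DS11}.

\begin{state}{6.2 Lemma.}
If $\psi\in\cD_Q(B_2)$, $r\le 1$ and $|e|=1$, then
\[
r\mathcal E'(r)\ge-Cr^{-1-2\alpha}\int_{B_r}|D\psi||D_e\psi| .
\]
\end{state}

\pf{Proof} Take $e=e_3$ and write $z=\rho e^{i\vartheta}$. Abbreviate $\zeta(|x|/r)$ to $\zeta$, and let $I=\int_{B_r}|A||Ae_3|$. The singular set has zero capacity, so Stokes' theorem gives
\[
\int\zeta\,\bigl(|h_z|^2-|h_{\bar z}|^2\bigr)=\frac12\iint(-D_\rho\zeta)\Bigl(\im\int_0^{2\pi}\bar h\,h_\vartheta\,d\vartheta\Bigr)d\rho\,dx_3,
\]
where as usual we sum over the values. For almost every $(\rho,x_3)$ the corresponding circle misses the singular set. On such a circle $h$ consists of periodic functions with periods $2\pi q'$, $q'\le Q$. By Fourier series the inner bracket is at most $Q\int_0^{2\pi}|h_\vartheta|^2d\vartheta$. By 1.3, $|h_\vartheta|^2\le\rho^2(\frac12|A|^2+C|A||Ae_3|)$. Using 1.3 on the left side as well, we obtain
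\[
2\alpha\int\zeta|A|^2\le-\int\rho\,D_\rho\zeta\,|A|^2+CI .
\]
The inner variation with the vector field $\zeta x_3e_3$ gives
\[
\int\zeta|A|^2\le-\int x_3D_3\zeta\,|A|^2+CI .
\]
Adding these yields $(1+2\alpha)\int\zeta|A|^2\le-\int(x\cdot D\zeta)|A|^2+CI$, which is the assertion.\done

\begin{state}{6.3 Theorem.}
Let $Q\ge Q_0$ and $k\ge1$. If $w:B_1\to\cA_Q(\R^k)$ is a $Q$-valued $C^1$ harmonic function, then $w$ is locally $C^{1,1/Q}$, and
\[
[Dw]_{1/Q,\,B_{1/2}}\le C(Q,k)\,\|Dw\|_{L^2(B_1)} .
\]
\end{state}

\pf{Proof} We show by induction on $q\in\{1,\dots,Q\}$ that every $\psi\in\cD_q(B_2)$ satisfies
\[
D(r)\le Cr^{2\alpha}D(1),\qquad 0<r\le1. \tag{1}
\]
Granted this, apply (1) with $q=Q$ to each $Dw_\kappa$ on small balls about arbitrary centres, and sum over $\kappa$. The theorem then follows from 1.2(2) and the Morrey estimate for $Q$-valued functions \cite[Proposition~2.14]{DS11}.

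The case $q=1$ of (1) is classical. For $q\ge2$ we may assume, by 1.2(5), that $\psi$ has average zero and is not identically zero.

We first record a consequence of 5.3. Suppose we have a sequence of such functions with
\[
H_j(1)=1,\qquad N_j(1)\le\alpha,\qquad N_j(1)-N_j(t_j)\to0\quad\text{for some }t_j\to0.
\]
Then $H_j(r)\ge r^{2\alpha}$. By 1.2(3) and 1.2(4) a subsequence converges to a nonzero homogeneous member of $\cD_q$ with average zero, whose degree is $\lim N_j(1)\le\alpha$. So by 5.3,
\[
\text{the limit is constant, or else $q=Q$ and it is a model solution.} \tag{2}
\]

Let $\eta\in(0,\alpha/4)$ be small, depending only on $Q$. Let $r_1\ge r_2\ge r_3$ be the infima of the radii in $(0,1]$ at which $N$ is at least $\alpha$, $\alpha-\eta$ and $\eta$ respectively. An infimum is taken to be $1$ if there is no such radius. We treat the four resulting ranges in turn, ignoring any that is empty. Since $D$ is nondecreasing, a range of bounded logarithmic length costs only a constant factor in (1).

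\smallskip\noindent{\it The range $r_1<r\le1$.} Here $N\ge\alpha$, so $H(r)\le r^{2\alpha}H(1)$. Therefore $D(r)=N(r)H(r)\le r^{2\alpha}D(1)$.

\smallskip\noindent{\it The range $r_2<r\le r_1$.} Here $\alpha-\eta\le N\le\alpha$. Suppose that $r_2/\eta<r\le r_1$, so that $N(r)-N(\eta r)\le\eta$. If $\eta$ is small enough, (2) and 6.1 show that $q=Q$ and $X(r/2)\le2^{-\alpha}X(r)$. We have $X\le1$, and the values of $H$ at comparable radii are comparable. Iteration therefore gives
\[
X(r)\le C(r/r_1)^\alpha,\qquad r_2/\eta<r\le r_1 .
\]
For $r_2/\eta<r\le r_1/2$, let $e$ attain the minimum in $X(2r)$. By 1.2(2) and the bounds on $N$,
\[
\int_{B_r}|D_e\psi|^2\le CX(2r)\,rH(r),\qquad C^{-1}rH(r)\le\int_{B_{r/2}}|D\psi|^2\le\int_{B_r}|D\psi|^2\le rH(r).
\]
So 6.2 gives $r\mathcal E'(r)/\mathcal E(r)\ge-C(r/r_1)^{\alpha/2}$, whence $\mathcal E(r)\le C\mathcal E(r_1/2)$. It follows that $D(r)\le C(r/r_1)^{2\alpha}D(r_1)$ throughout this range.

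\smallskip\noindent{\it The range $r_3<r\le r_2$.} Here $\eta\le N\le\alpha-\eta$. This range has bounded logarithmic length. Otherwise the monotonicity of $N$ would provide a sequence as in (2) whose limit has degree in $[\eta,\alpha-\eta]$.

\smallskip\noindent{\it The range $0<r\le r_3$.} Here $N(r_3)\le\eta$. If $\eta$ is small enough, then by (2) the function $H(r_3)^{-1/2}\psi(r_3x)$ is uniformly close on $B_{1/2}$ to a nonzero constant with average zero. Such a constant has at least two distinct values. So by 1.2(5), $\psi$ splits on $B_{r_3/2}$ into two functions with fewer values. The inductive hypothesis gives $D(r)\le C(r/r_3)^{2\alpha}D(r_3)$.

\smallskip Combining the four ranges proves (1).\done

\begin{thebibliography}{DMSV18}

\bibitem[All72]{All72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[All86]{All86} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

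\bibitem[AA76]{AA76} W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem[Alm00]{Alm00} F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem[Bre12]{Bre12} S.~Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. \textbf{22} (2012), 621--626.

\bibitem[DMSV18]{DMSV18} C.~De Lellis, A.~Marchese, E.~Spadaro and D.~Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018), 737--779.

\bibitem[DS11]{DS11} C.~De Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem[FS11]{FS11} A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

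\bibitem[LY82]{LY82} P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[Luc26]{Luc26} M.~Luchese, \emph{Perturbative Schauder estimates for $Q$-valued quasilinear elliptic systems and a sharp dimension bound for branch sets of stationary graphs}, arXiv:2609.12950.

\bibitem[MS73]{MS73} J.~H. Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[MR91]{MR91} S.~Montiel and A.~Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. \textbf{1481}, Springer, 1991, 147--174.

\bibitem[SW16]{SW16} L.~Simon and N.~Wickramasekera, \emph{A frequency function and singular set bounds for branched minimal immersions}, Comm. Pure Appl. Math. \textbf{69} (2016), 1213--1258.

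\bibitem[Sta26]{Sta26} S.~Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.

\bibitem[Ste70]{Ste70} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Whi09]{Whi09} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

\end{thebibliography}

\end{document}
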